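\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Oh}{\mathcal O}
\newcommand{\indic}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title{Weyl Lower Bounds for Open Quantum Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a polynomial lower bound on the number of eigenvalues of the quantum open baker's map in a fixed annulus. The bound holds for every base $M$ and every alphabet whose Cantor set has dimension $\delta\in(0,1)$. For all sufficiently tight cutoffs, there are at least $N^{\delta/2-\epsilon}$ such eigenvalues along a sequence of dimensions $N=bM(M^k-1)$. This is half of the exponent predicted by the fractal Weyl conjecture. The operator is not perturbed, and the cutoff is not assumed to be generic. For each $\kappa\in(0,1)$ we also obtain a smaller power of $N$ for at least $cT^{1-\kappa}$ of the dimensions $N\le T$.
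\end{abstract}

\maketitle

\section{Introduction}

The fractal Weyl conjecture asserts that the number of long-lived resonances of a chaotic scattering system grows like a power of the frequency, with exponent determined by the dimension of the trapped set. Upper bounds of this form are known in many settings. Lower bounds are much harder, because resonances are eigenvalues of non-normal operators, and such an operator can have many approximate eigenvectors and very few nonzero eigenvalues. Here we prove a polynomial lower bound for quantum open baker's maps, the standard finite-dimensional models of the problem, with no restriction on the base or the alphabet.

We use the definition of Dyatlov--Jin \cite{DJ17} and Li \cite{Li22}. Fix a \emph{base}, an \emph{alphabet} and a \emph{cutoff},
\[
M\in\N,\qquad \A\subset\{0,\dots,M-1\},\qquad \chi\in C_c^\infty((0,1);[0,1]),
\]
and assume throughout that $1<|\A|<M$. For $N=KM$ with $K\in\N$, the quantum open baker's map acts on $\ell^2_N=\ell^2(\{0,\dots,N-1\})$ by
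\begin{equation}\label{eq:B}
B_N=\sum_{a\in\A}\F_N^*\,\Pi_a^*\,\chi_K\F_K\chi_K\,\Pi_a .
\end{equation}
In this formula $\F_N$ is the unitary discrete Fourier transform, $\chi_K$ multiplies by $\chi(\ell/K)$, and $\Pi_a:\ell^2_N\to\ell^2_K$ is the restriction $\Pi_au(\ell)=u(\ell+aK)$. The operator $B_N$ quantizes the relation
\[
(y,\eta)\mapsto\Big(My-a,\frac{\eta+a}{M}\Big),\qquad
\frac aM<y<\frac{a+1}M,\quad 0<\eta<1,\quad a\in\A,
\]
with semiclassical parameter $(2\pi N)^{-1}$. Both coordinates of a trapped point lie in the Cantor set
\[
\Ca_\infty=\Big\{\sum_{j\ge1}a_jM^{-j}:\ a_j\in\A\Big\},\qquad
\dim\Ca_\infty=\delta=\frac{\log|\A|}{\log M}.
\]

The eigenvalues of $B_N$ model resonances. We count them with algebraic multiplicity:
\[
\mathcal N_N(\nu)=\big|\Spec(B_N)\cap\{|\lambda|\ge M^{-\nu}\}\big|.
\]
Li \cite[Theorem 1]{Li22} proved that for each $\nu>0$,
\begin{equation}\label{eq:upper}
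\mathcal N_N(\nu)=\Oh(N^\delta)\qquad\text{as }N=KM\to\infty.
\end{equation}
The numerical experiments in \cite{DJ17,Li22} suggest that $N^\delta$ is the true order of growth when $\nu$ is large.

A lower bound requires some condition on the cutoff, since $\chi=0$ is allowed in \eqref{eq:B}. We say that $\chi$ is \emph{$\tau$-tight} if
\[
\chi=1\quad\text{on }\Ca_\infty\cap[\tau,1-\tau].
\]
Such cutoffs exist for every alphabet and every $\tau>0$. When $0,M-1\notin\A$ the usual choice is to take $\chi=1$ on all of $\Ca_\infty$, and this cutoff is $\tau$-tight for all $\tau$. Our main result is the following lower bound.

\begin{theorem}\label{thm:main}
Let $\nu>\frac12$ and $\epsilon>0$. There exist $\tau>0$ and $b\in\N$, depending only on $M,\A,\nu,\epsilon$, such that for every $\tau$-tight cutoff and all sufficiently large $k$,
\begin{equation}\label{eq:main}
\mathcal N_N(\nu)\ge N^{\frac\delta2-\epsilon},\qquad N=bM(M^k-1).
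\end{equation}
In particular, if $\chi=1$ on $\Ca_\infty$, then for every $\nu>\frac12$,
\begin{equation}\label{eq:limsup}
\frac\delta2\le\limsup_{N=KM\to\infty}\frac{\log\mathcal N_N(\nu)}{\log N}\le\delta .
\end{equation}
\end{theorem}

The theorem does not reach the conjectured exponent $\delta$, and it concerns particular dimensions $N$. We return to both limitations in \S\ref{sec:discussion}.

The proof compares one trace with the spectral radius $R_N$ of $B_N$. Every orbit of period $k$ has a rational action with denominator $M^k-1$. If $M^k-1$ divides $K$, then the $|\A|^k$ orbits contribute to $\tr B_N^k$ with the same phase, and the trace has size about $M^{k(\delta-1/2)}$. We justify this in \S\ref{sec:trace} by proving a trace formula valid up to time $\log N/\log M$. On the other hand, $R_N$ can be bounded in terms of the leading base $M$ digits of $N$ alone. The factor $b$ lets us choose those digits without affecting divisibility, and in \S\ref{sec:fup} we choose them so that $R_N\le M^{(\delta-1)/2+\epsilon}$. Each eigenvalue then contributes at most about $M^{k(\delta-1)/2}$ to the trace, so about $M^{k\delta/2}$ eigenvalues are needed.

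If we do not insist on the exponent, divisibility alone is enough, and the set of dimensions can be made much larger.

\begin{theorem}\label{thm:many}
There exist $\alpha>0$ and $\tau>0$, depending only on $M$ and $\A$, with the following property. Let $\chi$ be $\tau$-tight and let $\kappa\in(0,1)$. Then
\[
\mathcal N_N\Big(\frac12+\frac\delta\kappa\Big)\ge N^{\alpha\kappa}
\]
for every sufficiently large $N$ which is divisible by $M(M^k-1)$ for some $k$ with $M^k\ge N^\kappa$. For large $T$, there are at least $cT^{1-\kappa}$ such $N\le T$, where $c=c(M)>0$.
\end{theorem}

Fractal upper bounds on resonances go back to Sj\"ostrand \cite{Sj90}. Their sharpness was conjectured on numerical grounds by Lu--Sridhar--Zworski \cite{LSZ03} and, for open baker's maps, by Nonnenmacher--Zworski \cite{NZ07}. Nonnenmacher--Sj\"ostrand--Zworski \cite{NSZ11,NSZ14} reduced a class of scattering problems to open quantum maps and proved upper bounds for these maps. For $B_N$, the bound \eqref{eq:upper} removed an $\epsilon$-loss from \cite{DJ17}. Better upper bounds for small $\nu$ were proved in \cite{DJ17} and by Cunningham \cite{Cu26}.

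Much less is known about lower bounds. The fractal Weyl law was verified in \cite{NZ07} for a model in which $\F_N$ is replaced by the Walsh transform. That model has a tensor product structure and can be diagonalized explicitly. We know of no published polynomial lower bound for $B_N$ itself. For convex co-compact hyperbolic surfaces, Guillop\'e--Zworski \cite{GZ99} used the wave trace to show that the number of resonances up to frequency $T$ in a sufficiently wide strip is not $\Oh(T^{1-\epsilon})$. The count $\mathcal N_N(\nu)$ models a frequency window of bounded length, so that result is on the scale of at most one eigenvalue for each $N$.

Several ideas in our proof have earlier sources. We use traces to detect resonances as in \cite{GZ99}, and Jakobson--Naud \cite{JN12} used arithmetic coincidences among periodic orbits to make such traces large. The periodic orbit sum for the baker's map is due to Ozorio de Almeida--Saraceno \cite{OS91}; see also Saraceno--Voros \cite{SV94}. Ermann \cite{Er26} recently used the rationality of the actions to describe resonances when a single orbit is trapped. Our choice of $N$ resembles the use of short quantum periods for cat maps by Faure--Nonnenmacher--De Bi\`evre \cite{FND03}. The passage from a fractal uncertainty principle to a bound on $R_N$ is due to Dyatlov--Zahl \cite{DZ16} and Dyatlov--Jin \cite{DJ17,DJ18}. Dyatlov \cite[Conjecture 4.5]{Dy19} proposed that a generic dilation improves the uncertainty exponent, and Kangabire \cite{Ka24} obtained nearly optimal exponents in this way for certain large alphabets.

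\section{Open quantum maps}

This section collects two matrix inequalities and the propagation properties of $B_N$. It ends with a bound on $R_N$ in terms of a Fourier matrix on a discrete Cantor set.

\subsection{Preliminaries}
We write $d=|\A|=M^\delta$ and $e(t)=e^{2\pi it}$. Our Fourier transforms are
\[
\F_Nu(j)=\frac1{\sqrt N}\sum_{\ell=0}^{N-1}e\Big(-\frac{j\ell}N\Big)u(\ell),\qquad
\hat\chi(s)=\int_\R e(-sx)\chi(x)\,dx .
\]
For a $D\times D$ matrix $A$ and $1\le r<\infty$, we use the \emph{normalized} Schatten norm
\[
\|A\|_r=\big(D^{-1}\tr(A^*A)^{r/2}\big)^{1/r}.
\]
We write $\|A\|=\|A\|_\infty$ for the operator norm. These norms are nondecreasing in $r$, and $\|A\|\le D^{1/r}\|A\|_r$.

The first lemma lets us discard two kinds of terms from a phase.

\begin{lemma}\label{lem:mult}
Let $1\le r\le\infty$ and let $A'(p,q)=e(f(p)g(q))A(p,q)$, where $f$ and $g$ are real functions of the row and column indices.
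\begin{enumerate}
\item If $|f(p)g(q)|\le c$ for all $p,q$, then $\|A'\|_r\le e^{2\pi c}\|A\|_r$.
\item If $Qf$ and $g$ take integer values for some $Q\in\N$, then $\|A'\|_r\le Q\|A\|_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $f$ and $g$ as diagonal matrices. Then $A'=\sum_{j\ge0}(2\pi i)^jf^jAg^j/j!$, which gives (1). For (2), divide the rows into $Q$ classes according to $Qf(p)$ modulo $Q$. On each class the factor $e(f(p)g(q))$ depends only on $q$.
\end{proof}

The second lemma concerns a tensor product twisted by a phase. The phase couples the column index of one factor to the row index of the other.

\begin{lemma}\label{lem:twist}
Let $A,A'$ be square matrices, let $|\phi|=1$, and put
\[
T\big((p,p'),(q,q')\big)=A(p,q)\,\phi(q,p')\,A'(p',q').
\]
Then $\|T\|_r\le\|A\|_r\|A'\|_r$ for $2\le r\le\infty$.
\end{lemma}

\begin{proof}
We have $T=(A\otimes I)\,\phi\,(I\otimes A')$, where $\phi$ acts by multiplication. This proves the case $r=\infty$. For $r=2$ equality holds, since $\|\cdot\|_2$ depends only on the moduli of the entries.

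For $2<r<\infty$, normalize so that $\|A\|_r=\|A'\|_r=1$, and take polar decompositions $A=V|A|$ and $A'=V'|A'|$. Define $T_z$ in the same way as $T$, using the matrices $V|A|^{rz/2}$ and $V'|A'|^{rz/2}$, where the powers are set to zero on the kernels. Then $\|T_z\|_\infty\le1$ for $\operatorname{Re}z=0$ and $\|T_z\|_2\le1$ for $\operatorname{Re}z=1$. The three lines theorem for Schatten norms \cite[Chapter 2]{Si05} gives $\|T_{2/r}\|_r\le1$.
\end{proof}

We will also use the Lieb--Thirring inequality \cite{Ar90}: for positive semidefinite matrices $X,Y$ and $t\ge1$,
\begin{equation}\label{eq:LT}
\tr\,(X^{1/2}YX^{1/2})^t\le\tr\,(X^tY^t).
\end{equation}

\subsection{One-step propagation}
Write $B_N=\F_N^*G$, where $G=\sum_a\Pi_a^*\chi_K\F_K\chi_K\Pi_a$. The matrix $G$ is block diagonal and $\|G\|\le1$. Both $G$ and $\F_N$ are symmetric, so
\begin{equation}\label{eq:sym}
\|B_N\|\le1,\qquad B_N^{\mathsf T}=\F_NB_N\F_N^* .
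\end{equation}
The columns of $B_N$ with index $\ell+aK$, where $0\le\ell<K$ and $a\notin\A$, are zero. The remaining entries are as follows.

\begin{lemma}\label{lem:entries}
Uniformly in $0\le j<N$, $0\le\ell<K$ and $a\in\A$,
\begin{equation}\label{eq:entries}
B_N(j,\ell+aK)=M^{-1/2}\,e\Big(\frac{ja}M\Big)\chi\Big(\frac\ell K\Big)\hat\chi\Big(\ell-\frac jM\Big)+\Oh(N^{-\infty}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:B}, the entry equals
\[
\frac{\sqrt M}N\,e\Big(\frac{ja}M\Big)\chi\Big(\frac\ell K\Big)\sum_{m\in\Z}e\Big(\frac{m(j-M\ell)}N\Big)\chi\Big(\frac mK\Big).
\]
Poisson summation turns the last sum into $K\sum_{n\in\Z}\hat\chi(\ell-j/M+nK)$. Choose $c>0$ with $\supp\chi\subset[c,1-c]$. If $\chi(\ell/K)\ne0$, then $|\ell-j/M|\le(1-c)K$. The terms with $n\ne0$ therefore add up to $\Oh(N^{-\infty})$.
\end{proof}

Since $\|B_N\|\le1$, changing the entries of $B_N$ by $\Oh(N^{-\infty})$ changes $B_N^k$ and its trace by $\Oh(N^{-\infty})$, uniformly for $M^k\le N$.

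\subsection{Long-time propagation}
For $n\in\N$ and $\theta\in[1,M]$, define the discrete Cantor set and the dilated Fourier matrix
\begin{equation}\label{eq:U}
\Ca_n=\Big\{\sum_{i=0}^{n-1}a_iM^i:\ a_i\in\A\Big\},\qquad
U_n(\theta)=d^{-n/2}\Big(e\Big(\frac{\theta pq}{M^n}\Big)\Big)_{p,q\in\Ca_n}.
\end{equation}
We have $1=\|U_n(\theta)\|_2\le\|U_n(\theta)\|\le d^{n/2}$. The next proposition is a form of the argument in \cite{DJ17} and \cite[\S5]{DJ18}. We give the proof because we need to keep track of $\theta$.

\begin{proposition}\label{prop:radius}
Write $N=\theta M^n$ with $n\in\N$ and $1\le\theta<M$. For each $\sigma>0$ there is a constant $C$, independent of $N$, such that
\[
R_N^{\,n}\le CN^{\frac{\delta-1}2+2\sigma}\|U_n(\theta)\|.
\]
\end{proposition}

\begin{proof}
1. We may assume that $N$ is large. Delete from $B_N$ the entries \eqref{eq:entries} with $|\ell-j/M|>N^\sigma$, which are $\Oh(N^{-\infty})$. Suppose that column $j_0$ of the $n$-th power of the resulting matrix is nonzero. Then there are $j_1,\dots,j_n\in[0,N)$ and $w_0,\dots,w_{n-1}\in\A$ with
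\[
\Big|j_i-\frac{j_{i+1}+w_iN}M\Big|\le N^\sigma,\qquad 0\le i<n.
\]
It follows that $|j_0-\theta p|\le M+2N^\sigma$ for $p=\sum_iw_iM^{n-1-i}\in\Ca_n$.

Let $X$ be the set of $j\in\{0,\dots,N-1\}$ within distance $3N^\sigma$ of $\theta\Ca_n$. We have proved the first of the identities
\[
B_N^n=B_N^n\indic_X+\Oh(N^{-\infty}),\qquad
B_N^n=\F_N^*\indic_X\F_NB_N^n+\Oh(N^{-\infty}).
\]
The second follows by transposition and \eqref{eq:sym}. Multiply the two identities and apply the product to a unit eigenvector whose eigenvalue has modulus $R_N$. This gives $R_N^{2n}\le\|\indic_X\F_N^*\indic_X\|R_N^n+\Oh(N^{-\infty})$, and so
\begin{equation}\label{eq:R-fup}
R_N^{\,n}\le\|\indic_X\F_N^*\indic_X\|+\Oh(N^{-\infty}).
\end{equation}

\noindent
2. Partition $X$ into $\Oh(N^\sigma)$ subsets, each contained in a set $\{\lfloor\theta p\rfloor+y:p\in\Ca_n\}$ with $y\in\Z$. The map $p\mapsto\lfloor\theta p\rfloor$ is injective because $\theta\ge1$. Thus $\indic_X\F_N^*\indic_X$ splits into $\Oh(N^{2\sigma})$ blocks, each of which is a submatrix of
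\[
N^{-1/2}\Big(e\Big(\frac{(\lfloor\theta p\rfloor+y)(\lfloor\theta q\rfloor+y')}N\Big)\Big)_{p,q\in\Ca_n}
\]
for some $y,y'$. Up to a function of $p$ alone and a function of $q$ alone, the phase equals
\[
\frac{\theta pq}{M^n}-\frac p{M^n}\{\theta q\}-\{\theta p\}\frac q{M^n}+\frac{\{\theta p\}\{\theta q\}}N,
\]
where $\{\cdot\}$ is the fractional part. Lemma \ref{lem:mult}(1) applies to each of the last three terms. Hence every block has norm at most $CN^{-1/2}d^{n/2}\|U_n(\theta)\|$. Since $d^n\le N^\delta$ and $\|U_n(\theta)\|\ge1$, the proposition follows from \eqref{eq:R-fup}.
\end{proof}

\section{Trace formula}\label{sec:trace}

We now compute $\tr B_N^k$ for $M^k\le N$. The trace is a sum over about $\log N$ variables, so the dependence of the errors on $k$ has to be controlled. We then specialize to dimensions for which all the phases agree.

\subsection{Sum over periodic orbits}
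Extend a word $w=(w_1,\dots,w_k)\in\A^k$ periodically. All indices $i$ in this section are taken modulo $k$. Define
\begin{equation}\label{eq:orbit}
x_i=\sum_{n\ge1}\frac{w_{i+n}}{M^n},\qquad
\xi_i=\sum_{n\ge1}\frac{w_{i-n}}{M^n},\qquad
S_w=\sum_{i=1}^kw_ix_i .
\end{equation}
The points $x_i$ and $\xi_i$ lie in $\Ca_\infty$ and satisfy
\begin{equation}\label{eq:recursion}
x_i=\frac{w_{i+1}+x_{i+1}}M,\qquad \xi_i=\frac{w_{i-1}+\xi_{i-1}}M .
\end{equation}
The number $S_w$ is the action of the periodic orbit coded by $w$.

For $\ell\in\R^k$, put
\[
j_i=\ell_i+w_iK,\qquad s_i=\ell_i-\frac{j_{i+1}}M,\qquad y_i=\ell_i-Kx_i .
\]
By \eqref{eq:recursion},
\begin{equation}\label{eq:sy}
s_i=y_i-\frac{y_{i+1}}M,\qquad y_i=\sum_{n\ge0}M^{-n}s_{i+n}.
\end{equation}
The affine map $\ell\mapsto s$ has Jacobian $1-M^{-k}$. The following identity has no error term.

\begin{lemma}\label{lem:poisson}
For any complex-valued $\chi_1,\dots,\chi_k\in C_c^\infty((0,1))$,
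\[
\sum_{\ell\in\Z^k}\prod_{i=1}^ke\Big(\frac{j_{i+1}w_i}M\Big)\hat\chi_i(s_i)
=\frac{e(KS_w)}{1-M^{-k}}\prod_{i=1}^k\chi_i(\xi_i).
\]
\end{lemma}

\begin{proof}
The summand is a Schwartz function $F$ of $\ell\in\R^k$. By Poisson summation, the sum equals $\sum_{m\in\Z^k}\int F(\ell)e(m\cdot\ell)\,d\ell$. For a given $m$, let $\eta\in\R^k$ be the solution of
\[
\eta_i-\frac{\eta_{i-1}}M=m_i+\frac{w_{i-1}}M .
\]
Substituting $\ell_i=Kx_i+y_i$ and using \eqref{eq:recursion} and \eqref{eq:sy}, we find that the phase in the integral is
\[
m\cdot\ell+\sum_i\frac{j_iw_{i-1}}M=Km\cdot x+KS_w+\eta\cdot s .
\]
Change variables from $\ell$ to $s$ and apply Fourier inversion. The integral becomes
\[
\frac{e(Km\cdot x+KS_w)}{1-M^{-k}}\prod_i\chi_i(\eta_i).
\]
This vanishes unless every $\eta_i$ lies in $(0,1)$. In that case $m_i=\eta_i-(\eta_{i-1}+w_{i-1})/M$ lies in $(-1,1)$ for all $i$. Hence $m=0$, and $\eta=\xi$ by \eqref{eq:recursion}.
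\end{proof}

\begin{proposition}\label{prop:trace}
Uniformly in $N=KM$ and $k\ge1$ with $M^k\le N$,
\begin{equation}\label{eq:trace}
\tr B_N^k=\frac{M^{-k/2}}{1-M^{-k}}\sum_{w\in\A^k}e(KS_w)\prod_{i=1}^k\chi(x_i)\chi(\xi_i)
+\Oh\Big(\frac kN\,M^{k(\delta-\frac12)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
1. Put $\Psi(z)=\prod_i\chi(z_i)$ for $z\in\R^k$. Lemma \ref{lem:entries} gives
\[
\tr B_N^k=M^{-k/2}\sum_{w\in\A^k}\Sigma_w+\Oh(N^{-\infty}),\qquad
\Sigma_w=\sum_{\ell\in\Z^k}\Psi\Big(x+\frac yK\Big)\prod_ie\Big(\frac{j_{i+1}w_i}M\Big)\hat\chi(s_i).
\]
We may sum over all of $\Z^k$ because $\Psi(x+y/K)=\Psi(\ell/K)$ vanishes unless $0<\ell_i<K$ for all $i$. There are $M^{k\delta}$ words, so it is enough to prove that
\begin{equation}\label{eq:word}
\Sigma_w=\frac{e(KS_w)}{1-M^{-k}}\Psi(x)\Psi(\xi)+\Oh(k/N)
\end{equation}
uniformly in $w$.

We expand $\Psi(x+y/K)$ about $x$ by Taylor's formula, with a remainder of order $J$ to be fixed below. Since $0\le\chi\le1$, each partial derivative of $\Psi$ of order $r$ is bounded by a constant $C_r$ which does not depend on $k$.

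\noindent
2. By Lemma \ref{lem:poisson}, the constant term $\Psi(x)$ produces the main term of \eqref{eq:word}. Now let $1\le r<J$. By \eqref{eq:sy}, each $y_i$ is a linear combination of $s_1,\dots,s_k$ with nonnegative coefficients whose sum is at most $2$. The Taylor term of degree $r$ is therefore a homogeneous polynomial in $s$, and the absolute values of its coefficients add up to at most $C_r(2k/K)^r$.

Consider a monomial $\prod_is_i^{r_i}$ of degree $r$. Multiplication of $\hat\chi(s_i)$ by $s_i^{r_i}$ replaces $\chi$ by a constant multiple of $\chi^{(r_i)}$. Thus Lemma \ref{lem:poisson} shows that the contribution of this monomial has modulus
\[
\frac{(2\pi)^{-r}}{1-M^{-k}}\prod_i|\chi^{(r_i)}(\xi_i)|\le C_r .
\]
So the terms of degree $1\le r<J$ contribute $\Oh_J(k/N)$ to $\Sigma_w$.

\noindent
3. By \eqref{eq:sy} and H\"older's inequality, the Taylor remainder is at most
\[
C_JK^{-J}\Big(\sum_i|y_i|\Big)^J\le C_J'N^{-J}k^{J-1}\sum_i|s_i|^J .
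\]
The map $\ell\mapsto s$ sends $\Z^k$ injectively into $(M^{-1}\Z)^k$. Summing absolute values, we see that the remainder contributes at most
\[
C_J''\Big(\frac kN\Big)^JC_0^k,\qquad C_0=1+\sum_{t\in M^{-1}\Z}|\hat\chi(t)| .
\]
The constant $C_0$ does not depend on $J$, and $C_0^k\le N^{\log C_0/\log M}$. Fix $J\ge2+\log C_0/\log M$. This contribution is then $\Oh(1/N)$, which proves \eqref{eq:word}.
\end{proof}

\subsection{Dimensions with aligned actions}
Periodicity of $w$ gives $(M^k-1)x_i\in\Z$ for every $i$. Consequently
\begin{equation}\label{eq:aligned}
M(M^k-1)\mid N\quad\Longrightarrow\quad e(KS_w)=1\ \text{ for all }w\in\A^k .
\end{equation}
This divisibility also implies $M^k\le N$, so Proposition \ref{prop:trace} applies.

\begin{corollary}\label{cor:large}
Let $0<\epsilon<\frac12$. There is $\tau=\tau(M,\A,\epsilon)>0$ such that for every $\tau$-tight cutoff, all sufficiently large $k$, and all $N$ divisible by $M(M^k-1)$,
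\[
|\tr B_N^k|\ge\tfrac12M^{k(\delta-\frac12-\epsilon)} .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:aligned}, all terms of the sum in \eqref{eq:trace} are nonnegative. Fix an integer $m\ge2/\epsilon$, put $\tau=M^{-2m}$, and choose two letters $a<a'$ in $\A$. For $k\ge m$, consider the words with
\[
w_{tm+1}=a,\quad w_{tm+2}=a'\qquad\text{for }0\le t<\lfloor k/m\rfloor .
\]
There are at least $d^{k(1-2/m)}\ge M^{k(\delta-\epsilon)}$ of them. In the periodic extension of such a word, any $2m$ consecutive letters include both $a'\ne0$ and $a\ne M-1$. Thus all $x_i$ and $\xi_i$ lie in $\Ca_\infty\cap[\tau,1-\tau]$, and the corresponding term of the sum equals $1$.

The main term of \eqref{eq:trace} is therefore at least $M^{k(\delta-\frac12-\epsilon)}$. The ratio of the error term to this quantity is $\Oh(kM^{k\epsilon}/N)=\Oh(kM^{-k/2})$.
\end{proof}

\section{Uncertainty principle with dilation}\label{sec:fup}

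Proposition \ref{prop:radius} reduces a bound on $R_N$ to a bound on $\|U_n(\theta)\|$. For $\theta=1$ this norm can grow exponentially in $n$; see \cite{DJ17}. In this section we show that an arbitrarily small change of $\theta$ makes the growth rate as small as we please.

\begin{proposition}\label{prop:fup}
Let $\epsilon>0$. Every nonempty open interval $I\subset(1,M)$ contains a nonempty open interval $I'$ such that, for some constant $C$,
\[
\|U_n(\theta)\|\le CM^{\epsilon n}\qquad\text{for all }\theta\in I',\ n\in\N .
\]
\end{proposition}

The proof is by descent. We start from a dilation with finitely many digits and append a random string of digits far to the right. This lowers the growth rate of a Schatten norm by a definite factor.

\subsection{Submultiplicativity}
Split $n=n_1+\dots+n_J$ into blocks, and put $c_i=n_1+\dots+n_i$ and $c_0=0$. Elements $p,q\in\Ca_n$ can be written uniquely as
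\[
p=\sum_jM^{c_{j-1}}p_j,\qquad q=\sum_iM^{n-c_i}q_i,\qquad p_i,q_i\in\Ca_{n_i}.
\]
Then
\begin{equation}\label{eq:blocks}
\frac{pq}{M^n}=\sum_{i,j}t_{ij},\qquad t_{ij}=M^{c_{j-1}-c_i}q_ip_j .
\end{equation}
These terms satisfy
\begin{equation}\label{eq:tij}
t_{ii}=\frac{p_iq_i}{M^{n_i}},\qquad 0\le t_{ij}<M^{c_j-c_{i-1}} .
\end{equation}
In particular $t_{ij}<1$ when $j<i$. When $j>i$, the coefficient $M^{c_{j-1}-c_i}$ is an integer.

The next lemma extends the submultiplicativity found in \cite{DJ17} for $\theta=1$ and $r=\infty$.

\begin{lemma}\label{lem:submult}
Put $C_*=e^{2\pi M}$. For $\theta\in[1,M]$ and $2\le r\le\infty$,
\[
\|U_{n_1+n_2}(\theta)\|_r\le C_*\|U_{n_1}(\theta)\|_r\|U_{n_2}(\theta)\|_r .
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:blocks} with two blocks. By Lemma \ref{lem:mult}(1), the factor $e(\theta t_{21})$ costs at most $C_*$. What remains is the tensor product of $U_{n_1}(\theta)$ and $U_{n_2}(\theta)$, twisted by $e(\theta q_1p_2)$. Now apply Lemma \ref{lem:twist}.
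\end{proof}

By Fekete's lemma, we may define the growth rate
\begin{equation}\label{eq:gamma}
\gamma_r(\theta)=\lim_{n\to\infty}\frac{\log\|U_n(\theta)\|_r}n
=\inf_{n\ge1}\frac{\log\big(C_*\|U_n(\theta)\|_r\big)}n\ \ge0 .
\end{equation}
It is an infimum of continuous functions of $\theta$, so it is upper semicontinuous.

\subsection{A random twist}
If the twist in Lemma \ref{lem:twist} is random and the first factor has a large Schatten norm, then the norm of the second factor can be dropped from the estimate.

\begin{lemma}\label{lem:random}
Let $4\le r<\infty$, $A=U_L(\theta_0)$ and $A'=U_l(\theta_0)$. For $\omega\in[0,1]$, put
\[
T_\omega\big((p,p'),(q,q')\big)=A(p,q)\,e(\omega qp')\,A'(p',q').
\]
Then
\[
\int_0^1\|T_\omega\|_r^2\,d\omega\le\|A\|_r^2\big(1+d^{2l}\|A\|_r^{-4/r}\big).
\]
\end{lemma}

\begin{proof}
1. Put $s=r/2$ and $H=A^*A$, so that $\|H\|_s=\|A\|_r^2$. For $h\in\Z$, let $D_h$ be the diagonal matrix with entries $e(\omega hq)$, $q\in\Ca_L$. View $T_\omega T_\omega^*$ as a block matrix indexed by $p',p''\in\Ca_l$. Its blocks are
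\[
(A'A'^*)(p',p'')\cdot AD_{p'-p''}A^* .
\]
The entries of $A'A'^*$ have modulus at most $1$, and the diagonal entries equal $1$. Separating the diagonal blocks from the others gives
\begin{equation}\label{eq:offdiag}
\|T_\omega\|_r^2=\|T_\omega T_\omega^*\|_s\le\|H\|_s+\sum_{p'\ne p''}\|AD_{p'-p''}A^*\|_s .
\end{equation}

\noindent
2. Let $h\ne0$. By polar decomposition, $AD_hA^*$ has the same singular values as $H^{1/2}D_hH^{1/2}$. Apply \eqref{eq:LT} with $X=H$, $Y=D_h^*HD_h$ and $t=s/2$ to get
\[
\|AD_hA^*\|_s^s\le d^{-L}\tr\big(H^{s/2}D_h^*H^{s/2}D_h\big).
\]
The elements of $\Ca_L$ are distinct integers. Integration in $\omega$ therefore replaces $D_h^*H^{s/2}D_h$ by the diagonal part of $H^{s/2}$. Since $H(q,q)=1$, the Cauchy--Schwarz inequality gives
\[
H^{s/2}(q,q)^2\le H(q,q)\,H^{s-1}(q,q)=H^{s-1}(q,q).
\]
Hence
\[
\int_0^1\|AD_hA^*\|_s^s\,d\omega\le d^{-L}\tr H^{s-1}=\|H\|_{s-1}^{s-1}\le\|H\|_s^{s-1}.
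\]
By H\"older's inequality, each term of the sum in \eqref{eq:offdiag} has mean at most $\|H\|_s^{1-1/s}=\|A\|_r^{2-4/r}$. There are fewer than $d^{2l}$ terms.
\end{proof}

\subsection{Choice of dilation}
We next show that $T_\omega$ controls a Fourier matrix with a slightly different dilation.

\begin{lemma}\label{lem:four}
Let $\theta_0\in(1,M)$ be rational and let $2\le r\le\infty$. There is a constant $C(\theta_0)$ with the following property. For all $L,l\in\N$ and $\omega\in[0,1]$ such that $\theta=\theta_0+\omega M^{-L-l}\le M$,
\[
\|U_{2L+2l}(\theta)\|_r\le C(\theta_0)\,\|T_\omega\|_r\,\|U_L(\theta_0)\|_r\,\|U_l(\theta_0)\|_r ,
\]
where $T_\omega$ is as in Lemma \ref{lem:random}.
\end{lemma}

\begin{proof}
Put $m=L+l$ and use \eqref{eq:blocks} with $(n_1,n_2,n_3,n_4)=(L,l,L,l)$. The phase of $U_{2m}(\theta)$ is
\[
\sum_{i,j}\theta_0t_{ij}+\sum_{i,j}\omega M^{-m}t_{ij}.
\]
We discard the following terms at a total cost which depends only on $M$ and the denominator of $\theta_0$.
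\begin{itemize}
\item The terms $\theta_0t_{ij}$ with $j<i$ are bounded by $M$, so Lemma \ref{lem:mult}(1) applies.
\item The terms $\theta_0t_{ij}$ with $j>i$ are covered by Lemma \ref{lem:mult}(2), where $Q$ is the denominator of $\theta_0$.
\item The terms $\omega M^{-m}t_{ij}$ with $j\le i+1$ are bounded by $1$. This follows from \eqref{eq:tij}, since any two consecutive blocks have total length $m$. Again Lemma \ref{lem:mult}(1) applies.
\end{itemize}
Since $t_{14}=M^mq_1p_4$, the remaining phase is
\[
\sum_i\theta_0t_{ii}+\omega q_1p_4+\omega M^{-m}t_{13}+\omega M^{-m}t_{24}.
\]
The corresponding matrix has entries
\[
U_l(\theta_0)(p_2,q_2)\ \phi(q_2,p_4)\,
\Big[T_\omega\big((p_1,p_4),(q_1,q_4)\big)\ \phi'(q_1,p_3)\ U_L(\theta_0)(p_3,q_3)\Big]
\]
with $|\phi|=|\phi'|=1$. Apply Lemma \ref{lem:twist} to the expression in brackets, with $T_\omega$ as the first factor. Then apply it to the whole product, with $U_l(\theta_0)$ as the first factor.
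\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fup}]
1. Fix a finite $r\ge\max(4,2/\epsilon)$. We claim that $\gamma_*:=\inf_I\gamma_r$ is zero. Suppose not, and put $\zeta=\gamma_*/(r\log d)>0$.

Take any rational $\theta_0\in I$. Let $L\to\infty$ and set $l=\lfloor\zeta L\rfloor$. By \eqref{eq:gamma},
\[
d^{2l}\|U_L(\theta_0)\|_r^{-4/r}\le C_*^{4/r}e^{-2\gamma_*L/r}\to0 .
\]
For large $L$, Lemma \ref{lem:random} therefore provides $\omega\in[0,1]$ with $\|T_\omega\|_r\le2\|U_L(\theta_0)\|_r$. Moreover, $\theta=\theta_0+\omega M^{-L-l}$ lies in $I$. Using \eqref{eq:gamma} and Lemma \ref{lem:four}, we obtain
\[
\gamma_*\le\gamma_r(\theta)\le
\frac{\log\big(2C_*C(\theta_0)\|U_L(\theta_0)\|_r^2\|U_l(\theta_0)\|_r\big)}{2L+2l}.
\]
In the limit $L\to\infty$ this becomes
\begin{equation}\label{eq:descent}
\gamma_*\le\frac{2+\zeta}{2+2\zeta}\,\gamma_r(\theta_0).
\end{equation}
The factor on the right is less than $1$ and does not depend on $\theta_0$. By upper semicontinuity, the set $\{\theta\in I:\gamma_r(\theta)<\gamma_*+\eta\}$ is open and nonempty for each $\eta>0$, so it contains a rational number. For small $\eta$ this contradicts \eqref{eq:descent}, and the claim is proved.

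\noindent
2. By the claim, there are $\theta_1\in I$ and $m\in\N$ with $C_*\|U_m(\theta_1)\|_r<M^{\epsilon m/2}$. Since $d^{m/r}\le M^{\epsilon m/2}$, the inequality
\[
C_*\|U_m(\theta)\|<M^{\epsilon m}
\]
holds at $\theta=\theta_1$. By continuity it holds on an open interval $I'\subset I$ containing $\theta_1$. Divide $n$ into blocks of length $m$ and at most one shorter block. Lemma \ref{lem:submult} with $r=\infty$ gives $\|U_n(\theta)\|\le d^{m/2}M^{\epsilon n}$ for all $\theta\in I'$.
\end{proof}

\section{Weyl bounds}

Both theorems follow from one inequality between the counting function and the spectral radius. In its proof, the upper bound \eqref{eq:upper} shows that small eigenvalues cannot account for the trace.

\begin{proposition}\label{prop:count}
Let $\kappa\in(0,1)$, $\epsilon\in(0,\frac12)$ and
\begin{equation}\label{eq:nu}
\nu>\tfrac12+\delta(\kappa^{-1}-1)+\epsilon .
\end{equation}
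Let $\tau=\tau(M,\A,\epsilon)$ be given by Corollary \ref{cor:large}, and let $\chi$ be $\tau$-tight. If $N$ is sufficiently large, $M(M^k-1)$ divides $N$, and $M^k\ge N^\kappa$, then
\begin{equation}\label{eq:count}
\mathcal N_N(\nu)\,R_N^{\,k}\ge\tfrac14M^{k(\delta-\frac12-\epsilon)} .
\end{equation}
\end{proposition}

\begin{proof}
The trace of $B_N^k$ is the sum of $\lambda^k$ over the $N$ eigenvalues of $B_N$. Put $\nu_1=\nu+\kappa^{-1}$ and separate the eigenvalues by the circles of radii $M^{-\nu}$ and $M^{-\nu_1}$. This gives
\[
|\tr B_N^k|\le\mathcal N_N(\nu)R_N^{\,k}+\mathcal N_N(\nu_1)M^{-\nu k}+NM^{-\nu_1k}.
\]
By \eqref{eq:upper} and the inequality $N\le M^{k/\kappa}$, the last two terms are $\Oh(M^{k(\delta/\kappa-\nu)})$. Note that $k\to\infty$ as $N\to\infty$. By \eqref{eq:nu}, these terms are then $o(M^{k(\delta-\frac12-\epsilon)})$. Corollary \ref{cor:large} completes the proof.
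\end{proof}

\subsection{Proof of Theorem 1}
Since $\nu>\frac12$, we can choose $\kappa<1$ close to $1$ and $0<\epsilon'<\min(\frac\epsilon4,\frac12)$ so that \eqref{eq:nu} holds with $\epsilon'$ in place of $\epsilon$. Put $\tau=\tau(M,\A,\epsilon')$.

Let $I'\subset(1,M)$ be an interval given by Proposition \ref{prop:fup} for $\epsilon'$. Choose $b,\mu\in\N$ with $bM^{-\mu}\in I'$. For $N=bM(M^k-1)$ we have
\[
N=\theta M^n,\qquad n=k+\mu+1,\qquad \theta=bM^{-\mu}(1-M^{-k}).
\]
When $k$ is large, $\theta\in I'$ and $M^k\ge N^\kappa$. Proposition \ref{prop:radius} with $\sigma=\epsilon'/4$ and Proposition \ref{prop:fup} now give
\[
R_N\le M^{\frac{\delta-1}2+2\epsilon'}
\]
for all large $k$. Substituting this into \eqref{eq:count}, we find
\[
\mathcal N_N(\nu)\ge\tfrac14M^{k(\frac\delta2-3\epsilon')} .
\]
Since $M^k\le N\le bM^{k+1}$ and $3\epsilon'<\epsilon$, this implies \eqref{eq:main} for large $k$.

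If $\chi=1$ on $\Ca_\infty$, then $\chi$ is $\tau$-tight for every $\tau$, and \eqref{eq:main} applies for every $\epsilon>0$. This gives the lower bound in \eqref{eq:limsup}. The upper bound is \eqref{eq:upper}.\qed

\subsection{Proof of Theorem 2}
We use the spectral gap of Dyatlov--Jin \cite[\S5]{DJ18}. It states that there is $\beta=\beta(M,\A)>\max(0,\frac12-\delta)$ such that, for every cutoff,
\[
\limsup_{N=KM\to\infty}R_N\le M^{-\beta}.
\]
Put $\alpha=\frac13\min(\delta,\beta+\delta-\frac12)>0$ and $\tau=\tau(M,\A,\alpha)$. Since $\alpha<\delta$, condition \eqref{eq:nu} holds with $\epsilon=\alpha$ and $\nu=\frac12+\frac\delta\kappa$. For large $N$ as in the theorem, \eqref{eq:count} gives
\[
\mathcal N_N(\nu)\ge\tfrac14M^{k(\beta+\delta-\frac12-\alpha-o(1))}\ge M^{k\alpha}\ge N^{\alpha\kappa}.
\]

To count the dimensions, let $k$ be the least integer with $M^k\ge T^\kappa$. Then $M(M^k-1)\le M^2T^\kappa$. Every multiple $N\le T$ of $M(M^k-1)$ satisfies $M^k\ge N^\kappa$, and there are at least $M^{-2}T^{1-\kappa}-1$ such multiples. All of them are at least $T^\kappa$, so they are sufficiently large when $T$ is.\qed

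\section{Discussion}\label{sec:discussion}

We close by describing what the argument leaves open.

\subsection{The exponent}
The two estimates which produce the exponent $\delta/2$ cannot be improved. By Proposition \ref{prop:trace}, $\tr B_N^k=\Oh(M^{k(\delta-1/2)})$ whenever $M^k\le N$, and $\|U_n(\theta)\|\ge1$ for every $\theta$. To move toward the conjectured exponent $\delta$ by this route, one would need traces at times beyond $\log N/\log M$, or bounds on eigenvalues which go beyond Proposition \ref{prop:radius}. The inequality \eqref{eq:count} shows what the second kind of input would give. If $\chi=1$ on $\Ca_\infty$ and $R_N\le M^{-\beta}$ along a sequence $N=bM(M^k-1)$, then $\mathcal N_N(\nu)\ge N^{\beta+\delta-1/2-o(1)}$ along that sequence, for each $\nu>\frac12$.

\subsection{Dependence on $N$ and on the cutoff}
The divisibility condition is used only in \eqref{eq:aligned}. Without it we have no lower bound for the oscillating sum in \eqref{eq:trace}. In particular, our theorems do not cover the dimensions $N=M^k$. Smoothness of $\chi$ is used in Lemma \ref{lem:entries} and in Propositions \ref{prop:radius} and \ref{prop:trace}. We make no claim about the quantization with sharp cutoffs studied numerically in \cite{NZ07}.

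\end{document}
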